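\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Infinite configurations of sums and products in $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved that every finite coloring of $\N$ admits a monochromatic triple $\{x,x+y,xy\}$. By a theorem of Hindman, there need not be an infinite set whose pairwise sums and products are monochromatic. We show that one dilation removes this obstruction: there are always $m\in\N$ and an infinite set $X$ such that $x$, $x+my$ and $mxy$ have the same color for all $y<x$ in $X$. The same holds for every configuration in Moreira's theorem. The proof rests on a pointwise recurrence theorem for minimal systems. As a corollary we find infinite sets $A,B$ such that $A$, the whole product set $AB$, and prescribed polynomial sums $a+f(b)$ with $b<a$ lie in one color. The restriction $b<a$ is necessary unless there is only one nonzero polynomial and it is linear.
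\end{abstract}
\maketitle

\section{Introduction}
This paper concerns infinite versions of the pattern $\{x,x+y,xy\}$. We show that every finite coloring of $\N=\{1,2,\dots\}$ admits a number $m$ and an infinite set $X$ such that $x$, $x+my$ and $mxy$ have one and the same color for all $y<x$ in $X$. We prove the corresponding statement for a large class of polynomial patterns.

\subsection{Historical background and motivation}
The patterns we study are those introduced by Moreira.

\begin{definition}
Let $s\in\N$. A tuple $\F=(F_1,\dots,F_s)$ is \emph{admissible} if each $F_i$ is a finite set of maps $\N^i\to\Z$, each of which becomes a polynomial vanishing at $0$ in its last variable when the other variables are fixed. We write
$$\F(x_0,\dots,x_s)=\{x_0\cdots x_s\}\cup\big\{x_0\cdots x_j+f(x_{j+1},\dots,x_i):0\le j<i\le s,\ f\in F_{i-j}\big\}.$$
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{Mo}}]\label{moreira}
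If $\F$ is admissible, then in every finite coloring of $\N$ some color contains $\F(x_0,\dots,x_s)$ for infinitely many tuples $(x_0,\dots,x_s)$.
\end{theorem}

The triple $\{x,xy,x+y\}$ is the case $s=1$, $F_1=\{0,y\}$. The theory of finite patterns has advanced a long way since. Hindman's conjecture on finite sums and products was proved over $\Q$ by Bowen and Sabok \cite{BS} for two variables and by Alweiss \cite{Al} in general. A proof over $\N$ was recently announced in \cite{OAI}.

Infinite patterns are more fragile. Hindman \cite{Hi} found a finite coloring of $\N$ in which no infinite set has all its pairwise sums and products in one color; see \cite{HIL} for a short proof and \cite{DLMMR} for further negative results. Following Erd\H{o}s, Kra, Moreira, Richter and Robertson \cite[Question 5.3]{KMRR2} asked what happens with two infinite sets. For Moreira's patterns the question reads as follows.

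\begin{question}\label{q}
Let $F\subset\Z[y]$ be a finite set of polynomials vanishing at $0$. Does every finite coloring of $\N$ admit a color $C$ and infinite sets $A,B$ such that $A\cup AB\subset C$ and $a+f(b)\in C$ for all $a\in A$, $b\in B$ and $f\in F$? If not, which of the sums can be kept?
\end{question}

Bowen \cite{Bo} showed that $A\cup(A+B)\cup AB$ can be made monochromatic with $A$ infinite and $B$ of any finite size. Ku\'s \cite{Ku} found increasing sequences with $a_i+b_j$ and $a_ib_j$ monochromatic for $j<i$. He also found monochromatic sets $(A+B)\cup AB_0$ with $A,B$ infinite and $B_0\subset B$ of any finite size, and he posed a density question \cite[Question 1.4]{Ku} about ordered sums and unrestricted products. A product of two infinite sets was first reached by Zhang and Zhuge \cite{ZZ}, who proved that $(A+B)\cup AB$ can be made monochromatic. Their theorem does not place $A$ in that color, and it treats only a single linear sum.

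\subsection{Main results}
Our main result lets the first and the last variable of Theorem \ref{moreira} run through dilates of one infinite set.

\begin{theorem}\label{main}
Let $\F=(F_1,\dots,F_s)$ be admissible. For every finite coloring of $\N$ there exist a color $C$, numbers $m,x_1,\dots,x_{s-1}\in\N$ and an infinite set $X\subset\N$ such that
$$\F(x,x_1,\dots,x_{s-1},my)\subset C\qquad\text{for all }x,y\in X\text{ with }y<x.$$
\end{theorem}

Taking $s=1$ and $F_1=\{0,y\}$, and discarding the least element of $X$, we get:

\begin{corollary}\label{single}
For every finite coloring of $\N$ there exist $m\in\N$ and an infinite set $X\subset\N$ such that $\{x,\ y,\ x+my,\ mxy:\ x,y\in X,\ y<x\}$ is monochromatic.
\end{corollary}

By Hindman's example one cannot take $m=1$. In fact no value of $m$ works for all colorings (Proposition \ref{fixedm}).

The product $mxy$ is symmetric in $x$ and $y$. Splitting $X$ in two therefore gives a full product set.

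\begin{corollary}\label{two}
Let $F\subset\Z[y]$ be a finite set of polynomials vanishing at $0$. For every finite coloring of $\N$ there exist a color $C$ and disjoint infinite sets $A,B\subset\N$ such that
$$A\cup AB\cup\{a+f(b):a\in A,\ b\in B,\ b<a,\ f\in F\}\subset C.$$
\end{corollary}

The restriction on the sums cannot be removed in general.

\begin{proposition}\label{order}
Let $F$ be as in Corollary \ref{two}, and suppose that $F$ is not contained in $\{0,cy\}$ for any $c\in\N$. Then there is a finite coloring of $\N$ in which no color contains $aB\cup\{a+f(b):b\in B,\ f\in F\}$ with $a\in\N$ and $B$ infinite.
\end{proposition}

These two statements answer Question \ref{q} except when the only nonzero member of $F$ is $cy$. In that case we obtain the sums with $b<a$, and we have not been able to decide whether the others can be added. Thus our results and the theorem of \cite{ZZ} do not imply one another.

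If we keep all the products in Theorem \ref{moreira}, but only the sums with $j=0$, then every variable can run through an infinite set.

\begin{theorem}\label{many}
Let $s\in\N$, and let $F_i\subset t_i\Z[t_1,\dots,t_i]$ be finite for $i=1,\dots,s$. For every finite coloring of $\N$ there exist a color $C$ and infinite sets $X_0,\dots,X_s\subset\N$ such that
$$X_0\cup X_0X_1\cup\dots\cup X_0X_1\cdots X_s\subset C,$$
and $x_0+f(x_1,\dots,x_i)\in C$ whenever $f\in F_i$, $x_l\in X_l$ for $0\le l\le i$, and $x_1<\dots<x_i<x_0$.
\end{theorem}

Both theorems are deduced from a recurrence theorem for minimal systems, Theorem \ref{dyn}. The deduction uses the chain of dilations and the pigeonhole argument of \cite{Mo}, run at a single point instead of on open sets. Building an infinite set from return times to one point is an idea of Kra, Moreira, Richter and Robertson \cite{KMRR1}. The main external input is a structure theorem of Glasscock, Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{GKLMPR}.

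Section \ref{s2} fixes notation. In Section \ref{s3} we reduce Theorems \ref{main} and \ref{many} to Theorem \ref{dyn}, which is proved in Section \ref{s4}. Section \ref{s5} contains combinatorial corollaries. Section \ref{s6} contains the counterexamples and some open questions.

\section{Definitions, notation and conventions}\label{s2}

\subsection{Systems and polynomials}
A \emph{system} $(\Omega,T)$ is a compact metric space with a homeomorphism $T$. We denote the metric by $d$ and the interior of a set $E$ by $E^\circ$. A system is \emph{minimal} if it has no nonempty proper closed invariant subset, in which case every forward orbit is dense. The closure of any forward orbit $\{T^n\alpha:n\in\N\}$ contains a minimal subsystem.

A \emph{nilsystem} is a translation $g\Gamma\mapsto\tau g\Gamma$ on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. A minimal system $Y$ has a largest factor which is an inverse limit of minimal nilsystems \cite{DDMSY}. It is called the \emph{maximal infinite-step pronilfactor}, and we denote it by $\pi:Y\to Y_\infty$.

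\begin{lemma}\label{semiopen}
If $Y$ is minimal and $U\subset Y$ is open and nonempty, then $(\pi U)^\circ\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $E\subset U$ be closed with nonempty interior. Finitely many translates of $E$ cover $Y$. Hence finitely many translates of the closed set $\pi E$ cover $Y_\infty$, and so $\pi E$ has nonempty interior.
\end{proof}

We say that a nonzero polynomial has \emph{length} $i$ if it belongs to $t_i\Q[t_1,\dots,t_i]$. The zero polynomial has length $1$.

\subsection{Piecewise syndetic sets}
A set $S\subset\Z$ is \emph{piecewise syndetic} if $S-\{1,\dots,N\}$ contains arbitrarily long intervals for some $N\in\N$. This property survives enlarging $S$ or removing finitely many elements.

\begin{lemma}\label{visits}
Let $(\Omega,T)$ be a system, let $\alpha\in\Omega$, and let $Y$ be a minimal subsystem of the closure of $\{T^n\alpha:n\in\N\}$. If the open set $O\subset\Omega$ meets $Y$, then $S=\{z\in\N:T^z\alpha\in O\}$ is piecewise syndetic.
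\end{lemma}
\begin{proof}
For some $N$, the open set $O'=\bigcup_{n=1}^NT^{-n}O$ contains $Y$. For each $L$, the open set $\bigcap_{l=1}^LT^{-l}O'$ then contains $Y$, so it contains $T^z\alpha$ for some $z\in\N$. Thus $z+\{1,\dots,L\}\subset S-\{1,\dots,N\}$.
\end{proof}

\section{A pointwise correspondence principle}\label{s3}

Here we derive Theorems \ref{main} and \ref{many} from the following dynamical statement.

\begin{theorem}\label{dyn}
Let $(\Omega,T)$ be a system, let $\alpha\in\Omega$, and let $Y$ be a minimal subsystem of the closure of $\{T^n\alpha:n\in\N\}$. There is a residual set of points $\xi\in Y$ with the following property. Let $W\subset\Omega$ be an open set containing $\xi$, let $D\in\N$, and let $P$ be a finite set of polynomials, each of which has a length. Then there exist $m\in D\N$ and an infinite set $Z\subset\N$ such that:
\begin{enumerate}
\item[(a)] $T^z\alpha\to\xi$ as $z\to\infty$ in $Z$;
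\item[(b)] if $p\in P$ has length $i$ and $z_1<\dots<z_i$ lie in $Z$, then $n=p(mz_1,\dots,mz_i)$ is an integer and $T^n\xi\in W$.
\end{enumerate}
\end{theorem}

The point of the theorem is that the same integers $z$ appear in (a) and in (b).

\subsection{The system attached to a coloring}
Fix a coloring $\chi:\N\to\{1,\dots,r\}$. Let $\Omega=\{1,\dots,r\}^{\N\times\Z}$ and $(T\omega)(u,n)=\omega(u,n+1)$. Define $\alpha\in\Omega$ by $\alpha(u,n)=\chi(un)$ for $n\ge1$ and $\alpha(u,n)=1$ for $n\le0$. Choose $Y$ and $\xi$ as in Theorem \ref{dyn}.

If $Z$ satisfies (a), then for each fixed $(u,n)\in\N\times\Z$,
\begin{equation}\label{corr}
u(z+n)\in\N\quad\text{and}\quad\chi\big(u(z+n)\big)=\xi(u,n)\qquad\text{for all large }z\in Z.
\end{equation}

In each of the next two proofs we construct natural numbers $1=u_0\mid u_1\mid u_2\mid\cdots$, and we write
$$c_n=\xi(u_n,0),\qquad W_n=\{\omega\in\Omega:\omega(u_j,0)=c_j\text{ for all }j<n\}.$$
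The set $W_n$ is an open neighborhood of $\xi$ which depends only on $u_0,\dots,u_{n-1}$. The relation $T^k\xi\in W_n$ says that $\xi(u_j,k)=c_j$ for all $j<n$.

\subsection{Reducing Theorem \ref{main} to Theorem \ref{dyn}}
Suppose that $u_0,\dots,u_{n-1}$ have been chosen. Let $P_n$ be the set of all polynomials
\begin{equation}\label{Pn}
p(t)=\frac1{u_{l_0}}\,f\Big(\frac{u_{l_1}}{u_{l_0}},\dots,\frac{u_{l_{k-1}}}{u_{l_{k-2}}},\ \frac{u_{n-1}}{u_{l_{k-1}}}\,t\Big),
\end{equation}
where $1\le k\le s$, $f\in F_k$ and $0\le l_0<\dots<l_{k-1}<n$. For $k=1$ only the last argument is present. The set $P_n$ is finite and contained in $t\Q[t]$.

Theorem \ref{dyn}, applied to $W_n$ and $P_n$ with $D=u_{n-1}$, gives a multiple $m_n$ of $u_{n-1}$ and an infinite set $Z_n$ satisfying (a), such that
\begin{equation}\label{sum}
\xi\big(u_j,p(m_nw)\big)=c_j\qquad(j<n,\ p\in P_n,\ w\in Z_n).
\end{equation}
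Replace $Z_n$ by an infinite subset on which $w\mapsto\xi(u_{n-1}m_nw,0)$ is constant. Pick $w_n\in Z_n$ and set $u_n=u_{n-1}m_nw_n$. Then
\begin{equation}\label{prod}
\xi(u_{n-1}m_nw,0)=c_n\qquad(w\in Z_n).
\end{equation}
This completes the construction.

By the pigeonhole principle there are indices $n_0<\dots<n_s$ and a color $c$ with $c_{n_0}=\dots=c_{n_s}=c$. Put $N=n_s$ and
$$x_i=\frac{u_{n_i}}{u_{n_{i-1}}}\quad(1\le i<s),\qquad m=\frac{u_{N-1}}{u_{n_{s-1}}}\cdot\frac{m_N}{u_{n_0}}.$$
These are natural numbers. For $w,z\in Z_N$ put
$$x_0=u_{n_0}z,\qquad x_s=m\,u_{n_0}w=\frac{u_{N-1}}{u_{n_{s-1}}}\,m_Nw.$$
We claim that for each fixed $w\in Z_N$ and all large $z\in Z_N$, every element of $\F(x_0,\dots,x_s)$ is a natural number of color $c$.

The product $x_0\cdots x_s$ equals $u_{N-1}m_Nw\cdot z$. It has color $c$ for large $z$, by \eqref{prod} and \eqref{corr}.

Now let $0\le j<i\le s$ and $f\in F_{i-j}$. Let $p\in P_{n_i}$ be the polynomial \eqref{Pn} formed from $f$ and the indices $n_j<\dots<n_{i-1}$. Put $w'=w_{n_i}$ if $i<s$, and $w'=w$ if $i=s$. In both cases $w'\in Z_{n_i}$ and $f(x_{j+1},\dots,x_i)=u_{n_j}\,p(m_{n_i}w')$. Since $x_0\cdots x_j=u_{n_j}z$, we get
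$$x_0\cdots x_j+f(x_{j+1},\dots,x_i)=u_{n_j}\big(z+p(m_{n_i}w')\big).$$
By \eqref{sum} and \eqref{corr}, this number has color $c_{n_j}=c$ for large $z$. The claim follows.

Using the claim, choose $z_1<z_2<\cdots$ in $Z_N$ inductively so that its conclusion holds for $(w,z)=(z_k,z_l)$ whenever $k<l$. Then $X=\{u_{n_0}z_k:k\in\N\}$ is the required set. \qed

\subsection{Reducing Theorem \ref{many} to Theorem \ref{dyn}}
Put $L=rs$, and suppose that $u_0,\dots,u_{n-1}$ have been chosen. This time let $P_n$ consist of all polynomials
$$\frac1{u_j}\,f\Big(\frac{u_{n-1}}{u_j}\,\tau_1,\ \tau_2,\dots,\tau_i\Big),\qquad \tau_l=t_{d_{l-1}+1}\cdots t_{d_l},$$
where $j<n$, $1\le i\le s$, $f\in F_i$ and $0=d_0<d_1<\dots<d_i\le L$. Such a polynomial is zero or has length $d_i$. Let $m_n$ and $Z_n$ be given by Theorem \ref{dyn} for $W_n$ and $P_n$.

By Ramsey's theorem we may shrink $Z_n$ so that, for each $e\le L$, the color
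$$\xi(u_{n-1}m_n^e\,w_1\cdots w_e,\,0)$$
is the same for all choices of distinct $w_1,\dots,w_e\in Z_n$. Some $s$ exponents $e_1<\dots<e_s\le L$, depending on $n$, give the same color. Set $u_n=u_{n-1}m_n^{e_1}w_1\cdots w_{e_1}$ for some distinct $w_1,\dots,w_{e_1}\in Z_n$. The common color is then $c_n$.

Choose $j<n$ with $c_j=c_n=:c$. Write $m=m_n$, and let $e_1<\dots<e_s$ be the exponents from step $n$. By \eqref{corr} we can choose $z_1<z_2<\cdots$ in $Z_n$ inductively so that the following hold for all $k_1<k_2<\dots<k$:
\begin{enumerate}
\item[(i)] $u_jz_k$ has color $c$;
\item[(ii)] $u_{n-1}m^{e}z_{k_1}\cdots z_{k_e}\,z_k$ has color $c$ when $e\in\{e_1,\dots,e_s\}$;
\item[(iii)] $u_j\big(z_k+p(mz_{k_1},\dots,mz_{k_e})\big)$ is a natural number of color $c$ when $p\in P_n$ has length $e$;
\item[(iv)] $z_{k+1}>u_{n-1}(mz_k)^L$.
\end{enumerate}
Indeed, each new term is subject to finitely many conditions, and each condition holds for all large elements of $Z_n$.

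Cut the sequence $(z_k)$ into consecutive blocks, labeled cyclically $0,1,\dots,s$, of lengths $1,\ e_1,\ e_2-e_1,\ \dots,\ e_s-e_{s-1}$. A block $\{z\}$ with label $0$ contributes the number $u_jz$ to $X_0$. A block with label $l\ge1$ contributes to $X_l$ the product of the numbers $mz$ over $z$ in the block, multiplied by $u_{n-1}/u_j$ if $l=1$. By (iv), later blocks contribute larger numbers. In particular all the sets $X_l$ are infinite.

By (i), the elements of $X_0$ have color $c$. Let $l\ge1$, and take any $x_0\in X_0,\dots,x_l\in X_l$. Then $x_0\cdots x_l$ is $u_{n-1}m^{e_l}$ times a product of $e_l+1$ distinct terms of the sequence. It has color $c$ by (ii), with $z_k$ the largest of these terms. Finally, if $x_1<\dots<x_i<x_0$, then the corresponding blocks occur in this order. Hence $x_0+f(x_1,\dots,x_i)$ is one of the numbers in (i) or (iii). \qed

\section{Proof of Theorem \ref{dyn}}\label{s4}

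\subsection{A structure theorem for return times}
We use the following result, which builds on the theory of topological characteristic factors developed in \cite{GHSWY}.

\begin{theorem}[{\cite[Theorem A]{GKLMPR}}]\label{structure}
Let $(Y,T)$ be a minimal system with maximal infinite-step pronilfactor $\pi:Y\to Y_\infty$. Let $U_0,\dots,U_k\subset Y$ be nonempty open sets, and let $q_0,\dots,q_k\in\Z[t]$ have nonconstant pairwise differences. Then the set of $n\in\Z$ such that
$$\bigcap_{i=0}^kT^{-q_i(n)}(\pi U_i)^\circ\ne\emptyset\qquad\text{but}\qquad\bigcap_{i=0}^kT^{-q_i(n)}U_i=\emptyset$$
is not piecewise syndetic.
\end{theorem}

We need it only through the following consequence.

\begin{corollary}\label{lift}
Let $\Omega,\alpha,Y$ be as in Theorem \ref{dyn}. Let $V\subset Y$ be relatively open with $\pi V=Y_\infty$, let $Q\subset t\Z[t]\setminus\{0\}$ be finite, and let $k\in\N$. Let $E(V,Q,k)$ be the set of $\xi\in Y$ for which there is an integer $z>k$ with
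$$d(T^z\alpha,\xi)<1/k\qquad\text{and}\qquad T^{q(z)}\xi\in V\quad\text{for all }q\in Q.$$
Then $E(V,Q,k)$ is open and dense in $Y$.
\end{corollary}
\begin{proof}
Openness is clear. Let $U\subset Y$ be nonempty and open, with diameter less than $1/(2k)$. By Lemma \ref{visits}, the set
$$S=\{z>k:d(T^z\alpha,U)<1/(2k)\}$$
is piecewise syndetic. Apply Theorem \ref{structure} with $q_0=0$ and $U_0=U$, and with the set $V$ attached to each $q\in Q$. The first intersection in that theorem equals $(\pi U)^\circ$ for every $n$, and this is nonempty by Lemma \ref{semiopen}. Hence there are $z\in S$ and $\xi\in U$ with $T^{q(z)}\xi\in V$ for all $q\in Q$. This $\xi$ belongs to $E(V,Q,k)$.
\end{proof}

\subsection{Uniform recurrence in nilsystems}
The next lemma is close to results of Bergelson and Leibman \cite{BL}. We include a proof. What matters is that the bound $M$ does not depend on the coefficients of the polynomials.

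\begin{lemma}\label{uniform}
Let $K$ be a neighborhood of a point $\zeta\in Y_\infty$, and let $l,e\in\N$. There exists $M\in\N$ with the following property. For any $q_1,\dots,q_l\in t\Z[t]$ of degree at most $e$, there is $m\in\{1,\dots,M\}$ such that $T^{q_i(m)}\zeta\in K$ for all $i$.
\end{lemma}
\begin{proof}
The set $K$ contains the preimage of a neighborhood of the image of $\zeta$ in some minimal nilsystem factor. That factor embeds in a nilsystem $(G/\Gamma,\tau)$ with $G$ connected and simply connected \cite[\S1.11]{Le}. So we may assume that $\zeta=g\Gamma\in G/\Gamma$. Put $H=G^l$ and $\Lambda=\Gamma^l$.

We use Mal'cev coordinates $\psi=(\psi_1,\dots,\psi_n):H\to\R^n$; see \cite[Appendix A]{GT}. The map $\psi$ is a homeomorphism with $\psi(1)=0$ and $\psi(\Lambda)=\Z^n$. The difference $\psi_i(hh')-\psi_i(h)-\psi_i(h')$ is a fixed polynomial in the first $i-1$ coordinates of $h$ and $h'$. The coordinates of $h^t$ are polynomials in $t$ whose degrees are bounded independently of $h$.

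Call $\phi:\Z\to H$ a \emph{$\Delta$-sequence} if $\phi(0)=1$ and the coordinates of $\phi(t)$ are real polynomials of degree at most $\Delta$. We prove the following statement by downward induction on $i\in\{0,\dots,n\}$.

\smallskip
$(*_i)$ \emph{For all $\Delta\in\N$ and $\delta>0$ there exist $M\in\N$ and $\eta>0$ with the following property. If the first $i$ coordinates of a $\Delta$-sequence $\phi$ have all coefficients smaller than $\eta$ in absolute value, then $\|\psi(\phi(m)\lambda)\|_\infty<\delta$ for some $m\in\{1,\dots,M\}$ and $\lambda\in\Lambda$.}
\smallskip

For $i=n$, take $M=1$ and $\eta=\delta/\Delta$. Now assume $(*_i)$ for some $i\ge1$, and fix $\Delta$ and $\delta$. There is $\Delta'$ such that every product of two $\Delta$-sequences is a $\Delta'$-sequence. Let $M'$ and $\eta'$ be given by $(*_i)$ for $\Delta'$ and $\delta$.

By Weyl's theorem, for each $\theta\in(\R/\Z)^\Delta$ there is $b\in\N$ such that every $\theta_kb^k$, $1\le k\le\Delta$, is at distance less than $\eta'$ from an integer. This is an open condition on $\theta$. By compactness, $b$ can always be found below a bound $b_0$. Put $M=b_0M'$ and $\eta=\eta'/b_0^\Delta$.

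Let $\phi$ satisfy the hypothesis of $(*_{i-1})$. Choose $b\le b_0$ and $R\in t\Z[t]$, of degree at most $\Delta$, so that the coefficients of $\psi_i(\phi(bt))+R(t)$ are smaller than $\eta'$ in absolute value. Let $\gamma(t)\in\Lambda$ have $i$th coordinate $R(t)$ and all other coordinates $0$. Then $\phi'(t)=\phi(bt)\gamma(t)$ is a $\Delta'$-sequence. Its first $i-1$ coordinates are those of $\phi(bt)$, and its $i$th coordinate is $\psi_i(\phi(bt))+R(t)$. So $(*_i)$ applies to $\phi'$ and yields $m'\le M'$ and $\lambda'\in\Lambda$. The pair $m=bm'$, $\lambda=\gamma(m')\lambda'$ proves $(*_{i-1})$.

Finally, consider $\phi(t)=\big((g^{-1}\tau g)^{q_i(t)}\big)_{i=1}^l$. It is a $\Delta$-sequence for some $\Delta$ depending only on $H$ and $e$. Since $T^{q_i(m)}\zeta=g\,(g^{-1}\tau g)^{q_i(m)}\Gamma$, the lemma follows from $(*_0)$ with $\delta$ small enough.
\end{proof}

\subsection{Outline of the proof}
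We want $T^n\xi\in W$ for certain polynomial times $n$. Choose a small closed neighborhood $K$ of $\pi\xi$ inside $\pi(W\cap Y)$. We first ask only for the implication
$$T^n\pi\xi\in K\ \Longrightarrow\ T^n\xi\in W.$$
This implication says that $T^n\xi$ lies in an open set which projects onto all of $Y_\infty$. Corollary \ref{lift} therefore lets us arrange it for any finite number of polynomials, and in particular for all $m\le M$ at once. Lemma \ref{uniform} then supplies some $m\le M$ for which the hypothesis of the implication holds. Ramsey's theorem makes this $m$ independent of the integers involved.

\subsection{Proof of Theorem \ref{dyn}}
Let $\mathcal W$ be a countable base of open sets of $\Omega$. Let $\mathcal K$ be a countable family of closed subsets of $Y_\infty$ containing a neighborhood base at each point. For $W\in\mathcal W$ and $K\in\mathcal K$ with $K\subset\pi(W\cap Y)$, put
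$$V(W,K)=(W\cap Y)\cup\pi^{-1}(Y_\infty\setminus K).$$
This set is open in $Y$ and projects onto $Y_\infty$.

For $W\in\mathcal W$, consider the set of $\xi\in W\cap Y$ with $\pi\xi\notin\big(\pi(W\cap Y)\big)^\circ$. It is closed in $W\cap Y$, and it has empty interior by Lemma \ref{semiopen}. Hence it is nowhere dense in $Y$.

Let $\xi\in Y$ avoid all these nowhere dense sets and belong to all the sets $E(V(W,K),Q,k)$. These are countably many conditions. By Corollary \ref{lift}, they define a residual subset of $Y$. We check that $\xi$ has the stated property.

Let $W$, $D$ and $P$ be given. We may assume that $W\in\mathcal W$ and that $P$ is nonempty. Replacing each variable $t_i$ by $D't_i$, for a suitable multiple $D'$ of $D$, we may also assume that $D=1$ and that $P$ has integer coefficients. Let $L$ be the largest length of a member of $P$, and view each $p\in P$ as a polynomial in $t_1,\dots,t_L$.

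Put $\zeta=\pi\xi$. By the choice of $\xi$, there is a neighborhood $K\in\mathcal K$ of $\zeta$ with $K\subset\pi(W\cap Y)$. Let $V=V(W,K)$. For any $w_1,\dots,w_L\in\N$, the polynomials $t\mapsto p(tw_1,\dots,tw_L)$, $p\in P$, vanish at $0$ and have bounded degree. So Lemma \ref{uniform} gives $M\in\N$ such that
\begin{equation}\label{nil}
\forall\,w_1,\dots,w_L\in\N\quad\exists\,m\le M\quad\forall\,p\in P:\qquad T^{p(mw_1,\dots,mw_L)}\zeta\in K.
\end{equation}

We now choose $z_1<z_2<\cdots$ inductively, starting from $z_0=0$. Given $z_1,\dots,z_{k-1}$, let $Q_k$ be the set of nonzero polynomials of the form
$$t\mapsto p(mz_{k_1},\dots,mz_{k_{i-1}},mt),$$
where $p\in P$ has length $i$, $1\le m\le M$ and $1\le k_1<\dots<k_{i-1}<k$. This is a finite subset of $t\Z[t]\setminus\{0\}$. Since $\xi\in E(V,Q_k,k+z_{k-1})$, there is $z_k>z_{k-1}$ such that $d(T^{z_k}\alpha,\xi)<1/k$ and $T^{q(z_k)}\xi\in V$ for all $q\in Q_k$.

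Then $T^{z_k}\alpha\to\xi$. Moreover,
\begin{equation}\label{inV}
T^{p(mz_{k_1},\dots,mz_{k_L})}\xi\in V\qquad(p\in P,\ m\le M,\ 1\le k_1<\dots<k_L).
\end{equation}
The zero polynomials left out of $Q_k$ cause no trouble here, because $\xi\in V$.

Color each $L$-element subset $\{w_1<\dots<w_L\}$ of $\{z_k:k\in\N\}$ by the least $m$ for which \eqref{nil} holds. By Ramsey's theorem there are $m\le M$ and an infinite set $Z\subset\{z_k:k\in\N\}$ all of whose $L$-element subsets have color $m$. This set satisfies (a).

To check (b), extend the given increasing tuple to $w_1<\dots<w_L$ in $Z$, and put $n=p(mw_1,\dots,mw_L)$. By \eqref{inV} we have $T^n\xi\in V$, and by \eqref{nil} we have $\pi(T^n\xi)\in K$. The definition of $V$ now gives $T^n\xi\in W$. \qed

\section{Ramsey theoretic applications}\label{s5}

\begin{proof}[Proof of Corollary \ref{two}]
Apply Theorem \ref{main} with $s=1$ and $F_1=F\cup\{0\}$. Discard the least element of $X$, so that $X\subset C$. Choose $v_1<v_2<\cdots$ in $X$ with $v_{k+1}>mv_k$, and put
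$$A=\{v_k:k\text{ odd}\},\qquad B=\{mv_l:l\text{ even}\}.$$
These sets are disjoint. Every element of $AB$ has the form $mv_kv_l$ with $k\ne l$, so it lies in $C$ whichever index is larger. If $mv_l<v_k$, then $v_l<v_k$, and hence $v_k+f(mv_l)\in C$.
\end{proof}

Theorem \ref{dyn} also gives an infinite form of the polynomial van der Waerden theorem.

\begin{corollary}\label{vdw}
Let $S\subset\N$ be piecewise syndetic, and let $F\subset\Z[y]$ be a finite set of polynomials vanishing at $0$. Then there exist $m\in\N$ and an infinite set $X\subset S$ such that $x+f(my)\in S$ for all $f\in F$ and all $y<x$ in $X$.
\end{corollary}
\begin{proof}
Let $T$ be the shift on $\{0,1\}^\Z$, and let $\alpha=1_S$. There are $N\in\N$ and $n_k\to\infty$ with $[n_k-k,n_k+k]\cap\Z\subset S-\{1,\dots,N\}$. A limit point of $(T^{n_k}\alpha)$ has a $1$ in every window of length $N$. The same is true of every point of a minimal subsystem $Y$ of its orbit closure. Thus $W=\{\omega:\omega(0)=1\}$ meets $Y$, and we can take the point $\xi$ of Theorem \ref{dyn} inside $W$.

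Let $m$ and $Z$ be given by that theorem for $P=F$. For each $y\in Z$, all large $x\in Z$ satisfy $x\in S$ and $x+f(my)\in S$ for every $f\in F$. A sufficiently sparse infinite subset of $Z$ is the required set.
\end{proof}

Corollary \ref{vdw} has no density analogue, which is why the proof is topological.

\begin{example}
There is a set $S$ of lower density at least $3/4$ for which the conclusion of Corollary \ref{vdw} fails with $F=\{y^2\}$.
\end{example}
\begin{proof}
Modulo an odd prime $p\nmid m$, the polynomial $y+m^2y^2$ takes $(p+1)/2$ values. So there is a modulus $q_m$ for which its set of values $I_m$ has at most $2^{-m-2}q_m$ elements. Remove from $\N$, for each $m$, all $n\ge q_m$ whose residue modulo $q_m$ lies in $I_m$. This removes at most $N/4$ numbers from each interval $[1,N]$. Every infinite set contains numbers $y<x$ with $x\ge q_m$ and $x\equiv y\pmod{q_m}$, and then $x+(my)^2$ has been removed.
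\end{proof}

\section{Limitations and questions}\label{s6}

\begin{proof}[Proof of Proposition \ref{order}]
Fix $a$, and let $b\to\infty$. If some $f\in F$ has negative leading coefficient, then eventually $a+f(b)\notin\N$, and any coloring will do. Otherwise one of the following cases occurs.
\begin{itemize}
\item Some $f\in F$ has degree $e\ge2$. Put $\varphi=\log\log$ and $\theta=\log e$. Then $\varphi(a+f(b))-\varphi(ab)\to\theta$.
\item $F$ contains $cy$ and $c'y$ with $0<c<c'$. Put $\varphi=\log$ and $\theta=\log(c'/c)$. Then $\varphi(a+c'b)-\varphi(a+cb)\to\theta$.
\end{itemize}
Color $n\ge3$ by $\lfloor2\varphi(n)/\theta\rfloor$ modulo $4$, and color $1$ and $2$ arbitrarily. For large $b$, the two integer parts being compared differ by $1$, $2$ or $3$. So the two numbers have different colors.
\end{proof}

\begin{proposition}\label{fixedm}
For each $m\in\N$ there is a finite coloring of $\N$ for which the conclusion of Corollary \ref{single} fails with this value of $m$.
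\end{proposition}
\begin{proof}
The case $m=1$ is Hindman's theorem \cite{Hi}. For $m\ge2$, take a prime $p>m+1$, and color each number by its last nonzero digit in base $p$. Suppose that $X$ is infinite and that all its elements have color $\delta$. Choose $y\in X$ with the least $p$-adic valuation, and any $x\in X$ with $x>y$. The color of $x+my$ is $m\delta$ or $(m+1)\delta$ modulo $p$, and neither of these equals $\delta$.
\end{proof}

Two natural statements remain unproved. The first is the case of Question \ref{q} left open above. A positive answer would contain both Corollary \ref{two} for $F=\{y\}$ and the theorem of \cite{ZZ}.

\begin{question}
Does every finite coloring of $\N$ admit infinite sets $A,B$ such that $A\cup(A+B)\cup AB$ is monochromatic?
\end{question}

The second asks for Theorem \ref{many} with all the sums of Theorem \ref{moreira}.

\begin{question}
In Theorem \ref{many}, can one also require that $x_0\cdots x_j+f(x_{j+1},\dots,x_i)\in C$ for all $1\le j<i\le s$ and $f\in F_{i-j}$, whenever $x_1<\dots<x_i<x_0$?
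\end{question}

\end{document}
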